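\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\balpha{\boldsymbol{\alpha}}
\def\bbr{\boldsymbol{r}}
\def\dsumo{D_{\Sigma,o}}
\def\dsumb{D_{\Sigma,b}}
\def\Rsumo{R_{\Sigma,o}}
\def\Rsumb{R_{\Sigma,b}}

\begin{document}

\title{A Short Proof That the Extremal GDoF Gain of Optimal versus Binary Power Control Is $\sqrt{2K}-O(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chan, Pezeshkpour, Geng and Jafar proved that in $K$ user interference networks the extremal Generalized Degrees of Freedom (GDoF) gain of optimal over binary (on/off) power control lies between $\lfloor\sqrt K\rfloor$ and $2.5\sqrt K$. This work gives a short, self-contained proof of a stronger statement. The upper bound takes one step: switch on the users whose optimal power is above a threshold, and average over the threshold. This shows that the gain is at most $\sqrt{2K}$. A single family of networks shows that it is at least $\lfloor\sqrt K\rfloor$ and at least $\sqrt{2K}-3$, so the constant $\sqrt2$ is sharp. As a by-product, the same averaging shows that the extremal sum-rate gain over all SNRs is also asymptotic to $\sqrt{2K}$.
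\end{abstract}

\section{Introduction}
Choosing transmit powers is a basic optimization problem in a network whose receivers treat interference as noise (TIN). A common simplification is binary power control, in which every transmitter is either silent or at full power. This costs no sum rate for two users (see \cite{GOG}) or in a single-cell uplink \cite{IH}, and it costs little in simulations of cellular networks \cite{GOG}. Its cost in the worst network is a question of extremal network theory \cite{CWJ}, and is naturally posed in terms of Generalized Degrees of Freedom (GDoF) \cite{ETW,GNAJ}.

Chan, Pezeshkpour, Geng and Jafar \cite{CPGJ} determined the order of this cost. Let $\mu_K$ be the supremum, over $K$ user networks, of the ratio between the sum GDoF under optimal and under binary power control. Their main result \cite[Theorem 2 and Observation 4]{CPGJ} is that $\mu_K=\Theta(\sqrt K)$, and more precisely that
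\begin{align}
\lfloor\sqrt K\rfloor\le\mu_K\le\tfrac52\sqrt K,\qquad\forall K\in\mathbb N.\label{eq:old}
\end{align}
Their converse first restricts to networks in which every optimal allocation serves all users. It obtains a bound for each subset of users from a modified network, and adds up three weighted families of these bounds when $K$ is a perfect square. Two reduction lemmas and an induction on $K$ then remove the restrictions. We are not aware of another proof in the literature.

Here all of these steps are replaced by one integral. Given any power allocation, switch on the users whose power back-off is at most $t$. A user who had $d$ GDoF still has at least $d$ at the threshold where it is switched on, and this guarantee decays with unit slope as $t$ grows. The user therefore contributes a triangle of area $d^2/2$. Adding these areas and applying the Cauchy--Schwarz inequality gives $\mu_K\le\sqrt{2K}$. The argument is nearly tight when the triangles are equal and evenly spaced, and this leads to the network used for the lower bound.

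Three ingredients have precedents. Rounding all variables with one random threshold is a standard device in combinatorial optimization; see Bertsimas, Teo and Vohra \cite{BTV}. Inequality \eqref{eq:slope} below, which we derive directly from the definitions, is a simplified form of the per-user estimate in the proof of \cite[Lemma 4]{CPGJ}. Finally, our networks extend the $4$ user example of \cite[Fig.~1(b)]{CPGJ}, in which the strength of a cross link depends only on its transmitter. No result of these papers is assumed in the proofs.

\emph{Notation}: We write $\mathbb N=\{1,2,\dots\}$, $[K]=\{1,\dots,K\}$ and $(x)^+=\max\{x,0\}$. A maximum over the empty set is $0$. Rates are in nats.

\section{System Model}
The model is that of \cite{CPGJ}. There are $K$ transmitter--receiver pairs, and the noise has unit power. Transmitter $j$ uses power $p_j\in[0,1]$ and reaches Receiver $i$ with power gain $g_{ij}\ge0$. Under TIN, User $i$ has rate
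\begin{align}
R_i=\ln(1+\gamma_i),\qquad \gamma_i=\frac{g_{ii}p_i}{1+\sum_{j\ne i}g_{ij}p_j}.
\end{align}
For the GDoF limit, put $g_{ij}=P^{\alpha_{ij}}$ and $p_j=P^{r_j}$, where the \emph{topology} $\balpha=[\alpha_{ij}]$ is a nonnegative $K\times K$ matrix and the \emph{power allocation} $\bbr$ lies in $[-\infty,0]^K$. As $P\to\infty$, the ratio $R_i/\ln P$ tends to
\begin{align}
d_i(\balpha,\bbr)=\Big(\alpha_{ii}+r_i-\max_{j\ne i}\,(\alpha_{ij}+r_j)^+\Big)^+.\label{eq:gdof}
\end{align}

\subsection{Optimal and Binary Power Control}
Optimal power control may use any allocation. Binary power control makes each user either \emph{active} ($r_j=0$) or silent ($r_j=-\infty$). The best sum GDoF values are
\begin{align}
\dsumo(\balpha)=\max_{\bbr\in[-\infty,0]^K}\sum_{i=1}^K d_i(\balpha,\bbr),\qquad
\dsumb(\balpha)=\max_{\bbr\in\{-\infty,0\}^K}\sum_{i=1}^K d_i(\balpha,\bbr).
\end{align}
Similarly, $\Rsumo$ and $\Rsumb$ are the maxima of $\sum_iR_i$ over power vectors in $[0,1]^K$ and in $\{0,1\}^K$.

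\section{Results: Extremal GDoF Gain}
The extremal GDoF gain is
\begin{align}
\mu_K=\sup_{\balpha:\ \dsumb(\balpha)>0}\frac{\dsumo(\balpha)}{\dsumb(\balpha)}.
\end{align}
The main result locates it within an additive constant.

\begin{theorem}\label{thm:main}
For every $K\in\mathbb N$,
\begin{align}
\max\Big\{\lfloor\sqrt K\rfloor,\ \sqrt{2K}-3\Big\}\le\mu_K\le\sqrt{2K}.
\end{align}
In particular, $\mu_K=\Theta(\sqrt K)$ and $\lim_{K\to\infty}\mu_K/\sqrt K=\sqrt2$.
\end{theorem}
Sections \ref{sec:lemmas} and \ref{sec:main} contain the whole proof.

\begin{enumerate}[wide,label=\textit{Observation (\arabic*)}]
\item Theorem \ref{thm:main} implies \eqref{eq:old} for every $K$. It also replaces the bounds $1\le\liminf\mu_K/\sqrt K\le\limsup\mu_K/\sqrt K\le5/2$ of \cite[Theorem 2]{CPGJ} by an exact limit.
\item The upper bound is constructive. Sort the users by decreasing power in any given allocation. For some $k\in[K]$, activating the first $k$ users retains at least a fraction $1/\sqrt{2K}$ of the sum GDoF of that allocation.
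\end{enumerate}

The method is not tied to high SNR. Let $\eta_K$ be the supremum of $\Rsumo/\Rsumb$ over all gains $g_{ij}\ge0$ with $\Rsumb>0$. Chan \emph{et al.} expected this sum-rate gain to be close to $\mu_K$, and proved equality for $K=2,3,4$ \cite[Corollary 1]{CPGJ}. The following supplement, which is not needed for Theorem \ref{thm:main}, confirms their expectation to first order.

\begin{theorem}\label{thm:rate}
For every $K\in\mathbb N$, we have $\mu_K\le\eta_K\le\sqrt{2K}+1+\ln K$.
\end{theorem}
Theorem \ref{thm:rate} is proved in Section \ref{sec:rate}.

\section{Key Lemmas}\label{sec:lemmas}
The first lemma is the converse. It bounds the Euclidean norm of the GDoF tuple of any allocation.

\begin{lemma}\label{lem:squares}
For every topology $\balpha$ and every power allocation $\bbr$,
\begin{align}
\sum_{i=1}^K d_i(\balpha,\bbr)^2\le2\,\dsumb(\balpha)^2.
\end{align}
\end{lemma}
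\begin{proof}
Write $B=\dsumb(\balpha)$, $d_i=d_i(\balpha,\bbr)$, $s_i=-r_i$ and $I_i=\max_{j\ne i}(\alpha_{ij}-s_j)^+$. For $t\ge0$, let $\bbr^t$ be the binary allocation that activates exactly the users $j$ with $s_j\le t$.

Fix a user $i$ with $d_i>0$. Then $s_i+d_i=\alpha_{ii}-I_i\le B$, because activating User $i$ alone yields $\alpha_{ii}$ GDoF. Every user $j\ne i$ that is active in $\bbr^t$ has $\alpha_{ij}\le I_i+s_j\le I_i+t$. Hence
\begin{align}
d_i(\balpha,\bbr^t)\ge\alpha_{ii}-I_i-t=s_i+d_i-t,\qquad\forall t\ge s_i.\label{eq:slope}
\end{align}
Each $\bbr^t$ has sum GDoF at most $B$, and $[s_i,s_i+d_i]\subseteq[0,B]$ whenever $d_i>0$. Therefore
\[
B^2\ge\int_0^B\sum_{i=1}^K d_i(\balpha,\bbr^t)\,\mathrm dt
\ge\sum_{i:\,d_i>0}\int_{s_i}^{s_i+d_i}(s_i+d_i-t)\,\mathrm dt
=\frac12\sum_{i=1}^K d_i^2.\qedhere
\]
\end{proof}

The second lemma supplies the networks for both lower bounds.

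\begin{lemma}\label{lem:network}
For all $K,m\in\mathbb N$,
\begin{align}
\mu_K\ge\frac{\min\{K,\ 2m^2+2\}}{m+1}.
\end{align}
\end{lemma}
\begin{proof}
Let $n=\min\{K,2m^2+2\}$. Assign levels $s_1,\dots,s_n\in\{0,1,\dots,m^2\}$ to the first $n$ users, using each level at most twice. For $i,j\in[n]$, set
\begin{align}
\alpha_{ii}=m+s_i,\qquad\alpha_{ij}=s_j\quad(j\ne i).
\end{align}
All remaining links have strength $0$. Take $r_j=-s_j$ for $j\in[n]$ and silence the other users. Each of the first $n$ users then gets $m$ GDoF, so $\dsumo(\balpha)\ge nm$. It remains to show that $\dsumb(\balpha)\le m(m+1)$.

Take an optimal binary allocation. Silencing a user with zero GDoF hurts nobody, so we may assume that all active users have positive GDoF. A lone active user gets at most $m+m^2$. If several users are active, let $a$ and $b$ be two of them with the highest levels, where $s_a\ge s_b$. Together they get
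\[
(m+s_a-s_b)+(m+s_b-s_a)=2m.
\]
Any other active user $i$ has $s_i<s_a$, since no level is used three times. Its GDoF $m+s_i-s_a$ thus lies in $\{1,\dots,m-1\}$, and each such value occurs at most twice. The total is at most $2m+2(1+\dots+(m-1))=m(m+1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
For an optimal $\bbr$, the Cauchy--Schwarz inequality and Lemma \ref{lem:squares} give
\[
\dsumo(\balpha)^2\le K\sum_{i=1}^K d_i(\balpha,\bbr)^2\le2K\,\dsumb(\balpha)^2,
\]
so $\mu_K\le\sqrt{2K}$.

Next let $q=\lfloor\sqrt K\rfloor$. If $q=1$, then $\mu_K\ge q$ is trivial. Otherwise apply Lemma \ref{lem:network} with $m=q-1$. Since $K\ge q^2$ and $2m^2+2\ge(m+1)^2=q^2$, we get $\mu_K\ge q$. This already proves \eqref{eq:old}.

For the sharp constant, let $m\ge1$ be an integer nearest to $x=\sqrt{K/2}$. Then
\[
\frac K{m+1}\ge\frac{2x^2}{x+3/2}>2x-3,\qquad
\frac{2m^2+2}{m+1}>2(m-1)\ge2x-3,
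\]
so Lemma \ref{lem:network} gives $\mu_K\ge2x-3=\sqrt{2K}-3$. \hfill$\square$

\begin{remark}
For $K=q^2$, the proof in \cite{CPGJ} passes through the intermediate bound $(3q-1)/2$, which is slightly below $\sqrt{2K}$ when $q\le5$. This too can be recovered from \eqref{eq:slope}. Let $K,q\in\mathbb N$ be arbitrary. In the notation of the proof of Lemma \ref{lem:squares}, number the $n\le K$ users with $d_i>0$ so that $s_1\le\dots\le s_n$. Taking $t=s_k$ gives
\[
\sum_{i=\max\{1,k-q+1\}}^k(s_i+d_i)\le B+qs_k.
\]
Sum over $k\in[n]$. Every $s_i+d_i$ appears $q$ times, apart from at most $\binom q2$ missing terms in all, each at most $B$. Thus $q\sum_id_i\le KB+\binom q2B$, that is, $\mu_K\le K/q+(q-1)/2$. This is the sliding-window count of \cite[Lemma 5]{CPGJ} with the window length left free. With $q$ near $\sqrt{2K}$, it also yields the constant $\sqrt2$.
\end{remark}

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}
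For the lower bound, fix $\balpha$ with $\dsumb(\balpha)>0$, put $g_{ij}=P^{\alpha_{ij}}$ and let $P\to\infty$. Then $\liminf\Rsumo/\ln P\ge\dsumo(\balpha)$. Also $\Rsumb/\ln P\to\dsumb(\balpha)$, because there are finitely many binary allocations. Hence $\eta_K\ge\mu_K$.

For the upper bound, fix gains with $B=\Rsumb>0$ and arbitrary powers $p_i=e^{-s_i}$, where $s_i\in[0,\infty]$. Put $L=1+\ln K$. Activating exactly the users with $s_j\le t$ multiplies the noise plus interference at each receiver by at most $e^t$. It multiplies the signal of an active user $i$ by $e^{s_i}$. Thus
\begin{align}
f(t):=\sum_{i:\,s_i\le t}\ln\big(1+\gamma_ie^{s_i-t}\big)\le B,\qquad\forall t\ge0.
\end{align}
For $p_i>0$, activating User $i$ alone shows that $\gamma_ie^{s_i}\le g_{ii}\le e^B-1\le Be^B$. So we also have $f(t)\le KBe^{B-t}$. Using the first bound for $t\le B+\ln K$ and the second beyond that point, we obtain
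\begin{align}
\sum_{i=1}^K\int_0^\infty\ln\big(1+\gamma_ie^{-u}\big)\,\mathrm du=\int_0^\infty f(t)\,\mathrm dt\le B(B+L).\label{eq:area}
\end{align}
The $i$-th integrand on the left is at least $e^{-u}R_i$ by concavity. It is also at least $(R_i-u)^+$, since $1+\gamma_ie^{-u}\ge e^{-u}(1+\gamma_i)$. Its integral is therefore at least $\max\{R_i,R_i^2/2\}$. For $\rho=\sum_iR_i/B$, inequality \eqref{eq:area} and the Cauchy--Schwarz inequality now give
\[
\rho\le B+L\qquad\text{and}\qquad\rho^2\le2K(1+L/B).
\]
If $B\le\sqrt{2K}$, the first bound gives $\rho\le\sqrt{2K}+L$. Otherwise the second gives $\rho^2\le2K+L\sqrt{2K}\le(\sqrt{2K}+L)^2$. \hfill$\square$

\section{Conclusion}
The $\Theta(\sqrt K)$ law of Chan, Pezeshkpour, Geng and Jafar follows from one average over a power threshold and one family of networks. The shorter proof also determines $\mu_K$ within an additive constant of $3$, and shows that the extremal sum-rate gain has the same leading term $\sqrt{2K}$. The exact values of $\mu_K$ for $K\le6$ are a separate result \cite[Theorem 1]{CPGJ}, which we have neither used nor reproved. We leave open the exact value for larger $K$, and whether $\eta_K=\mu_K$ for all $K$.

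\begin{thebibliography}{9}

\bibitem{GOG}
A.~Gjendemsj{\o}, G.~E. {\O}ien, and D.~Gesbert, ``Binary power control for multi-cell capacity maximization,'' in \emph{Proc. IEEE SPAWC}, Helsinki, 2007.

\bibitem{IH}
H.~Inaltekin and S.~V. Hanly, ``Optimality of binary power control for the single cell uplink,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.

\bibitem{CWJ}
Y.-C. Chan, J.~Wang, and S.~A. Jafar, ``Toward an extremal network theory---Robust GDoF gain of transmitter cooperation over TIN,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020. arXiv:1901.09885.

\bibitem{ETW}
R.~H. Etkin, D.~N.~C. Tse, and H.~Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.

\bibitem{GNAJ}
C.~Geng, N.~Naderializadeh, A.~S. Avestimehr, and S.~A. Jafar, ``On the optimality of treating interference as noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015. arXiv:1305.4610.

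\bibitem{CPGJ}
Y.-C. Chan, P.~Pezeshkpour, C.~Geng, and S.~A. Jafar, ``The extremal GDoF gain of optimal versus binary power control in $K$ user interference networks is $\Theta(\sqrt K)$,'' \emph{IEEE Trans. Wireless Commun.}, 2023, doi:10.1109/TWC.2023.3249165. Statement and figure numbers refer to arXiv:2205.02216.

\bibitem{BTV}
D.~Bertsimas, C.~Teo, and R.~Vohra, ``On dependent randomized rounding algorithms,'' \emph{Oper. Res. Lett.}, vol.~24, pp.~105--114, 1999.

\end{thebibliography}

\end{document}
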